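\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{Torsion in the Character Ring of a 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Setting $A=-1$ in the Kauffman bracket skein module of a closed oriented
3-manifold $M$ gives an integral form $K_0(M)$ of its ring of
$SL_2$-characters. It is shown that this ring is flat over the integers at
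every isolated character of odd characteristic, reducible or not. The same
holds in characteristic two when $H_1(M;\Z/2)=0$. Hence, for a small manifold
with homology of odd order, $K_0(M)$ is a free abelian group and the
$(A+1)$-adic completion of the skein module is free over $\Z[[A+1]]$. For an
arbitrary small manifold both statements hold after inverting $2$.
\end{abstract}

\section{Introduction}

Torsion in a skein module is expected to come from surfaces. Call a closed
oriented 3-manifold \textbf{small} if it is irreducible and contains no
two-sided incompressible surface. Problem 1.92(E) of Kirby's list \cite{Ki},
in the form it has since taken \cite{BD,DKS,Ka}, predicts that the Kauffman
bracket skein module of a small manifold is free of finite rank over
$\Z[A^{\pm1}]$. At $A=-1$ this is a prediction about the fundamental group
alone. The integral character ring should have no torsion, so that the number
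of $SL_2$-characters, counted with multiplicity, is the same in every
characteristic.

The general results known so far concern fields of characteristic zero.
Bullock showed that the complex character ring of a small manifold is finite
dimensional \cite{B}. Bullock, Frohman and Kania-Bartoszy\'nska deduced that
the skein module over $\C[[h]]$ is finitely generated \cite{BFK}; that module
is studied further in \cite[\S5.2]{SP}. Building on \cite{DKS} and on work of
Kitaeff, Detcherry bounded the generic dimension of the skein module from
below by the number of complex characters \cite{De}. None of these results can
see an element of finite order. Moreover, character varieties do change with
the characteristic \cite{GT,PP}.

We prove the prediction at $A=-1$, and to all orders in $A+1$, for every small
manifold whose first homology has odd order. This includes all closed irreducible
manifolds that contain no incompressible surface, one-sided or two-sided. For
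the other small manifolds we prove it after inverting $2$. We do not prove
that the uncompleted skein module is free; what remains is described at the
end of the paper.

The main result is local. Near an irreducible character modulo $p$, the
character ring is cut out by as many equations as there are variables, and
flatness follows by the argument familiar from deformations of Galois
representations \cite{Ma}. Near a reducible character the ambient variety is
singular and the equations are too many. The worst case is the trivial
character when $H_1(M;\Z/p)$ is large. We show that, even there, all relations
among the equations come from pairs of equations and from the 3-handle of $M$.
Such relations lift to characteristic zero.

Several tools are borrowed. We adjoin variables for the 3-handle in the manner
of Tate \cite{Ta}. That the resulting complex should be supported on
infinitesimal stabilizers is the idea of singular support \cite{AG}. Our depth
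estimates are versions in characteristic $p$ of Van den Bergh's estimates for
modules of covariants \cite{VdB}, and they use weights on unstable loci as in
\cite{Te}.

The next section defines the character ring and writes down the relation given
by the 3-handle. The third section proves flatness. In the last section we
discuss incompressible surfaces and topological freeness.

\section{Definitions}

Throughout, $M$ is closed, connected and oriented, and $\pi=\pi_1(M)$. The
\textbf{skein module} $K(M)$ is the $\Z[A^{\pm1}]$-module spanned by framed
links in $M$, subject to $L=AL_0+A^{-1}L_\infty$ and
$L\amalg\bigcirc=-(A^2+A^{-2})L$. Put $h=A+1$. The \textbf{character ring} is
$K_0(M)=K(M)/hK(M)$. By \cite{PS} it is the commutative ring with generators
$t_g$, $g\in\pi$, and relations
\begin{equation}\label{trace}
t_1=2,\qquad t_gt_{g'}=t_{gg'}+t_{gg'^{-1}} .
\end{equation}

Fix a prime $p$. Let $k=\overline{\mathbb F}_p$, and let $W$ be its ring of
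Witt vectors. A \textbf{character modulo $p$} is a ring homomorphism
$x:K_0(M)\to k$. Write $\cO_x$ for the localization of $K_0(M)\otimes W$ at
$x$. The character is \textbf{isolated} if $\cO_x/p\cO_x$ is finite
dimensional. It is \textbf{central} if $x(t_g)=\pm2$ for all $g$. In that case
(\ref{trace}) shows that $x(t_g)=2\epsilon(g)$ for a homomorphism
$\epsilon:\pi\to\{\pm1\}$.

Take a Heegaard splitting $M=H\cup_\Sigma H'$ of genus $n\geq2$. The group
$F=\pi_1(H)$ is free on generators $a_1,\dots,a_n$. Choose standard generators
$\alpha_j,\beta_j$ of $\pi_1(\Sigma)$, with the $\beta_j$ a meridian system of
$H'$, and let $c_j,r_j$ be their images in $F$. Then the $r_j$ are relators
for $\pi$, the $c_j$ generate $\pi$, and
\begin{equation}\label{surface}
\prod_{j=1}^n c_jr_jc_j^{-1}r_j^{-1}=1\quad\text{in }F .
\end{equation}
We may assume that the $c_j$ form a basis of $H_1(F;\Z/p)$. Indeed, a
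Lagrangian subspace is transverse to some coordinate Lagrangian, so a basis
can be formed by taking one element from each pair $\{c_j,r_j\}$. The
determinant of the classes $c_j+m_jr_j$ is then a nonzero polynomial of degree
at most one in each $m_j$, so it is nonzero at some point of $\{0,1\}^n$.
Replacing $c_j$ by $c_jr_j^{m_j}$ preserves (\ref{surface}).

Let $G=SL_2$, with diagonal torus $T$ and upper triangular subgroup $B$. Let
$S=\Z[G^n]$, with $G$ acting by conjugation, and let $Q=S^G$. Each word in $F$
is a matrix over $S$. By Donkin \cite{Do}, traces of words generate $Q$, and
words span $M_2(S)^G$ over $Q$. The ring $K_0(H)$ is a free abelian group
whose complexification is $Q\otimes\C$ \cite{PS}, so $K_0(H)=Q$. Therefore
\begin{equation}\label{ideal}
K_0(M)=Q/J,\qquad
J=\Big\{\sum_j\tr\big(y_j(r_j-1)\big)\ :\ y_j\in M_2(S)^G\Big\}.
\end{equation}
We keep the letters $S,Q,J$ after extending scalars to $W$ or $k$.

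Let $u_j$ be the product of the first $j-1$ factors in (\ref{surface}). For a
$2\times2$ matrix $\xi$ put
\[
\eta_j=c_j^{-1}r_j^{-1}\xi u_j,\qquad \sigma_j(\xi)=\eta_jc_j-c_j\eta_j .
\]
Equation (\ref{surface}) says that
$\sum u_j(c_jr_j-r_jc_j)c_j^{-1}r_j^{-1}=0$. Multiplying by $\xi$ and taking
the trace gives the \textbf{3-handle relation}
\begin{equation}\label{handle}
\sum_j\tr\big(\sigma_j(\xi)(r_j-1)\big)=0 .
\end{equation}
The traceless matrices $\sigma_j(\xi)$ have two properties that we use
repeatedly.
\begin{itemize}
\item At a representation of $\pi$, $\sigma_j(\xi)=c_j^{-1}\xi c_j-\xi$.
\item They vanish where the $a_i$ commute with $\xi$ and with one another.
\end{itemize}

A $G$-module over $k$ is \textbf{good} if it has a good filtration. The
following facts are in \cite[II.4 and II.B]{J}. Good modules have no higher
cohomology. The module $S$ is good, and tensor products of good modules are
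good. If $U$ is a $G$-lattice over $W$ with good reduction, then forming
$(S\otimes U)^G$ commutes with reduction modulo $p$. For odd $p$ the module
$\g=sl_2\cong\g^*$ is good, as are its exterior powers and each $\Sym^j\g^*$.

We need one consequence. If $p$ is odd, $E$ is good, and $U$ is finite
dimensional with even weights at most $2j$, then
\begin{equation}\label{gfd}
H^a(G,E\otimes U)=0\quad\text{for }a\geq\max(1,j).
\end{equation}
It suffices to check this for simple $U$. The simple modules of highest weight
$0$ and $2$ are good. Any other embeds in a good module with quotient of
smaller weights, and induction applies.

Finally, let $C$ be a bounded complex of finitely generated modules over a
Noetherian local ring with maximal ideal $\m$, and suppose its homology has
finite length. The spectral sequence of local cohomology gives the
\textbf{depth criterion}:
\begin{equation}\label{depth}
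H_t(C)=0\quad\text{if}\quad H^{i-t}_\m(C_i)=0\ \text{ for all }i .
\end{equation}

\section{The Character Ring as a Flat Deformation}

In this section $x$ is an isolated character modulo $p$. If $p=2$ we assume
that $H_1(M;\Z/2)=0$. Our aim is to show that $\cO_x$ has no $p$-torsion.

Suppose that $C_2\to C_1\to C_0$ is a complex of torsion free $W$-modules that
is exact at $C_1$ modulo $p$. Then $C_0/dC_1$ is torsion free. To see this,
let $py=dz$. Exactness gives $z=dw+pz'$, whence $y=dz'$. We call this the
\textbf{lifting criterion}.

We begin with characters that are not central, where $G$ can be traded for
$T$. Choose $g\in F$ with $x(t_g)\neq\pm2$. Let $Y$ be the $W$-scheme of
representations of $F$ sending $g$ to $\mathrm{diag}(\lambda,\lambda^{-1})$,
with $\lambda-\lambda^{-1}$ invertible. Adjoining such an eigenvalue to $Q$
gives an \'etale $Q$-algebra $Q'$, and the eigenlines of $g$ identify
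$\Spec(S\otimes_QQ')$ with $G\times^TY$. So $Y$ is smooth of relative
dimension $3n-2$, and its ring of $T$-invariants is $Q'$.

Let $(R_0,\m)$ be the local ring of $Q'$ at a point over $x$, and let
$R=\cO(Y)\otimes_{Q'}R_0$. This ring is graded by the weights of $T$, which
are even. A subscript $0$ will denote weight zero. Let $I\subset R$ be
generated by the entries of the $r_j-1$. By (\ref{ideal}), $I_0=JR_0$. Thus
$R_0/I_0$ is Artinian modulo $p$ and faithfully flat over $\cO_x$, and it is
enough to show that it is torsion free.

Let $\rho\in Y(k)$ lie on the closed orbit over $\m$. Since $I_0\subset\m$, it
is a representation of $\pi$. It is either irreducible or diagonal. Nakayama's
lemma holds for graded $R$-modules, with the fiber taken at $\rho$.

For a relator $r$, the entry $r_{11}$ is a unit of $R_0$, and
\[
r_{11}-r_{22}=(1+r_{11}^{-1})(r_{11}-1)-r_{11}^{-1}r_{12}r_{21}.
\]
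So $I$ is generated by the $3n$ elements $r_{11}-1$, $r_{12}$, $r_{21}$, and
(\ref{handle}) becomes a relation $\hat\sigma(\xi)\in R^{3n}$ among them. Its
coordinates for the relator $r=r_j$ are
\[
\big((1+r_{11}^{-1})\sigma_{11},\ \ \sigma_{21},\ \
\sigma_{12}-r_{11}^{-1}r_{12}\sigma_{11}\big),\qquad \sigma=\sigma_j(\xi).
\]
At a representation of $\pi$ over any $k$-algebra, $\hat\sigma(\xi)$ vanishes
exactly when $\pi$ fixes $\xi$ modulo scalars. A matrix fixed modulo scalars
by $g$ is diagonal. Hence $\hat\sigma(E_{12})$ and $\hat\sigma(E_{21})$ are
independent at $\rho$.

The quotient $E$ of $R^{3n}$ by these two vectors is graded free of rank
$3n-2$. It comes with a map $s:E\to R$ whose image is $I$, and with the class
$\tau\in E_0$ of $\hat\sigma(E_{11})$, which satisfies $s(\tau)=0$. At a
representation of $\pi$, the element $\tau$ vanishes exactly when $E_{11}$ is
fixed modulo scalars.

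\begin{prop}
If $\rho$ is irreducible, then $\cO_x$ is torsion free.
\end{prop}

\begin{proof}
A matrix fixing $E_{11}$ modulo scalars is diagonal, or possibly antidiagonal
if $p=2$. When $p=2$, the group $\pi$ has no subgroup of index two. So
$\tau(\rho)\neq0$, and $E/R\tau$ is graded free of rank $3n-3$.

Some upper and some lower entry of the $\rho(a_i)$ are nonzero. Thus $R$ has a
unit $u$ of weight two, and $R=R_0[u^{\pm1}]$. It follows that $R_0$ is
regular of dimension $3n-2$ and that $I_0$ has $3n-3$ generators. Together
with $p$ they form a system of parameters, hence a regular sequence.
\end{proof}

\begin{prop}
If $\rho$ is diagonal, then $\cO_x$ is torsion free.
\end{prop}

\begin{proof}
Let $\iota$ denote contraction with $s$ on $\Lambda E$. We apply the lifting
criterion to
\begin{equation}\label{three}
(\Lambda^2E)_0\oplus R_0\xrightarrow{\ (\iota,\tau)\ }E_0
\xrightarrow{\ s\ }R_0 .
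\end{equation}
Reduce modulo $p$ and complete $R_0$. Put $m=n-1$. At the fixed point $\rho$
there are coordinates $t_1,\dots,t_n$, $y_1,\dots,y_m$, $z_1,\dots,z_m$ of
weights $0$, $2$, $-2$, and the weight spaces of $R$ are those of
$k[[t,y,z]]$. Likewise $E$ has a basis of $n$ vectors $e^0_a$ of weight $0$
and $m$ vectors $e^\pm_a$ of each weight $\pm2$.

\emph{Step 1. The complex $((\Lambda E)_0,\iota)$ is exact in degrees
$q\geq2$.} Its homology is killed by $I_0$, so (\ref{depth}) applies. The zero
set of $\m R$ is the union of $\{t=y=0\}$ and $\{t=z=0\}$, which meet in a
point. By the Mayer--Vietoris sequence, $H^l_\m(R)$ vanishes for $l\leq3n-4$
unless $l=n+m$. In that degree its weights have absolute value at least $2m$.
But if $i-q=n+m$, the weights of the basis vectors of $\Lambda^iE$ have
absolute value at most $2(3n-2-i)\leq2m-4$. Hence
$H^{i-q}_\m((\Lambda^iE)_0)=0$ for all $i$.

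\emph{Step 2. The $\Z/2$-graded complex $(\Lambda E,\iota+\tau\wedge)$ has no
odd homology.} Let $v$ be a tangent vector of weight $\pm2$ at $\rho$ along
which $s$ and $\tau$ vanish to first order. It defines a representation of
$\pi$ over $k[\varepsilon]/(\varepsilon^2)$ that fixes $E_{11}$ modulo
scalars. This representation is diagonal, so $v=0$. Thus, on each of these two
weight spaces, the derivatives of $s$ and $\tau$ are $m\times m$ matrices with
no common kernel.

Take a generic $b=\sum b_{aa'}e^+_a\wedge e^-_{a'}$ with coefficients in $k$,
and put $\tau'=\tau+\iota b$. By the last paragraph, the coefficients of the
$e^\pm_a$ in $\tau'$ have independent linear parts. They therefore form a
regular sequence generating the ideal $(y,z)$. Multiplication by
$\prod(1+b_{aa'}e^+_a\wedge e^-_{a'})$ is an isomorphism from the complex
defined by $\tau'$ to the one defined by $\tau$, so we may work with $\tau'$.

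The locus $y=z=0$ consists of diagonal representations. On it, $\tau'$ and the
$s(e^\pm_a)$ vanish. Restrict to this locus and take the coefficient of the
product of all $2m$ vectors $e^\pm_a$. This is a surjective chain map, of even
degree, onto the Koszul complex of the $s(e^0_a)$ over $k[[t]]$.

Its kernel is acyclic. Indeed, grade it by the number of factors $e^\pm_a$.
The part of the differential that raises this number is exact on the kernel,
so the top component of any cycle can be removed by a boundary. Finally, the
$n$ elements $s(e^0_a)$ cut out a quotient of the Artinian ring $R_0/I_0$.
They form a regular sequence in $k[[t]]$, and their Koszul homology lies in
degree zero.

\emph{Step 3.} Let $w_1\in E_0$ with $\iota w_1=0$. By Step 1 we can solve
successively $\iota w_{i+2}=-\tau\wedge w_i$ in weight zero, for
$i=1,3,\dots$. Then $w_1+w_3+\cdots$ is an odd cycle for $\iota+\tau\wedge$.
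By Step 2 it is a boundary, so $w_1=\iota w_2+\tau w_0$. Hence (\ref{three})
is exact modulo $p$.
\end{proof}

Now let $x$ be central. The automorphism $t_g\mapsto\epsilon(g)t_g$ lets us
assume that $x$ is the trivial character.

For $p=2$ there is little to do. Let $\mathfrak a$ be the kernel of the map
$\cO_x\to W$ sending every $t_g$ to $2$. By (\ref{trace}), the class $q(g)$ of
$t_g-2$ in $\mathfrak a/(\mathfrak a^2+2\mathfrak a)$ satisfies
$q(gg'^2)=q(g)$. Since squares generate $\pi$, we get $q=0$. By Nakayama's
lemma, $\cO_x=W$.

Assume from here on that $p$ is odd. Let $\m$ now be the ideal of $x$ in $Q$.
Put $V=\g^n$ and $s_j=r_j-\frac12\tr r_j$. Using the trace form, the $s_j$
define a Koszul complex $(\cK,\iota)$ with $\cK_i=S\otimes\Lambda^iV$. The
$\sigma_j$ define an invariant element $\sigma\in S\otimes V\otimes\g^*$, and
$\iota\sigma=0$ by (\ref{handle}). Consider the complex
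\begin{equation}\label{C}
C:\qquad \cK_2^G\oplus(S\otimes\g)^G\xrightarrow{\ (\iota,\sigma)\ }
\cK_1^G\xrightarrow{\ \iota\ }Q .
\end{equation}
We have $(\tr r_j-2)(\tr r_j+2)=2\tr s_j^2$, and $\tr r_j+2$ is a unit at $x$.
So by (\ref{ideal}) the cokernel of $C$ at $x$ is $\cO_x$. The terms of $C$
commute with reduction modulo $p$. By the lifting criterion we need only show
that $H_1(C)_x=0$ over $k$, and we work over $k$ for the rest of the section.

The next two propositions take the place of Steps 1 and 2.

\begin{prop}\label{bound}
For every $j\geq0$, $H_{4+2j}\big((\cK\otimes\Sym^j\g^*)^G\big)_x=0$.
\end{prop}

\begin{proof}
The localized homology is killed by $J$, so it has finite length. Put
$U=\Lambda^iV\otimes\Sym^j\g^*$ and $l=i-4-2j$. By (\ref{depth}) we must show
that $H^l_\m((S\otimes U)^G)=0$.

The zero set of $\m S$ consists of tuples that are conjugate to upper
triangular unipotent ones. It has dimension at most $n+1$, so $H^*_\m(S)$
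vanishes below degree $2n-1$. Since $S\otimes U$ has no higher cohomology, the
same is true of $H^*_\m((S\otimes U)^G)$. This settles the case
$i\leq2n+1+j$. In the remaining case the weights of $U$ and $U^*$ are at most
\[
2(3n-i)+2j\leq2n-4 .
\]

Let $\Omega\subset G^n\times\PP^1$ be the set of pairs $(\rho,\ell)$ such that
$\rho$ does not preserve the line $\ell$. It is the semistable locus for
$\cO(1)$. Indeed, it is covered by the nonvanishing sets of the invariants
$\det(v,\rho(a_i)v)$, $v\in\ell$, while off $\Omega$ a one-parameter subgroup
sends $v$ to zero and gives $\rho$ a limit. The bases $(v,\rho(a_i)v)$ make
$\Omega$ a locally trivial $PGL_2$-bundle. So the quotient $\mathcal Y$ is
smooth of dimension $3n-2$ and projective over $\Spec Q$. Its canonical bundle
$\omega$ descends from $\cO(-2)$. Let $\mathcal U$ be the vector bundle on
$\mathcal Y$ defined by $U$.

The complement of $\Omega$ is $G\times^BB^n$. Give $E_{12}$ weight $2$. The
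local cohomology of $S$ along $B^n$ has weights at most $-2n$, and the fiber
of $\cO(-2)$ has weight $2$. A $B$-module with only negative weights has no
cohomology, because functions on the unipotent radical have nonpositive
weights. Hence the complement contributes nothing to the equivariant cohomology
of $U\otimes\cO$ or $U^*\otimes\cO(-2)$, and
\[
R\Gamma(\mathcal Y,\mathcal U)=(S\otimes U)^G,\qquad
H^{a+1}(\mathcal Y,\mathcal U^*\otimes\omega)=H^a(G,S\otimes U^*).
\]
By Grothendieck duality, $H^l_\m((S\otimes U)^G)$ is therefore the Matlis dual
of the completion of $H^{3n-3-l}(G,S\otimes U^*)$. As $3n-3-l\geq2j+1$, this
vanishes by (\ref{gfd}), applied with $E=S\otimes\Lambda^iV$.
\end{proof}

Let $\PP^2=\PP(\g)$. On $G^n\times\PP^2$, place the sheaf
$\cK_i\boxtimes\cO(j)$ in homological degree $i-2j$, and take
$\iota+\sigma\wedge$ as differential. The operator $\sigma\wedge$ preserves
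$i-j$ and $\iota$ lowers it. So the terms with $|i-j|\leq w$ form a bounded
subquotient complex $\cD$. We write $\HH_t$ for $G$-equivariant
hypercohomology in cohomological degree $-t$.

\begin{prop}\label{parity}
If $w$ is large, then $\HH_5(\cD)_x=0$.
\end{prop}

\begin{proof}
\emph{Step 1. The cohomology of $\sigma\wedge$.} Put $c=-\det\xi$. The
centralizer in $G$ of a nonzero $\xi\in\g$ consists of the matrices
$\alpha+\beta\xi$ with $\alpha^2-c\beta^2=1$. This equation defines a smooth
commutative group scheme $\Gamma$ over $k[c]$. Let $Z\subset G^n\times\PP^2$
be the locus where every $a_i$ commutes with $\xi$. It is smooth of
codimension $2n$, and $\sigma$ vanishes on it.

At the trivial representation the derivative of $\sigma$ is
$X\mapsto([\xi,dc_j(X)])_j$. It has rank $2n$ for every $\xi\neq0$, because
the $c_j$ are a basis of $H_1(F;\Z/p)$. Consider the set where $\sigma$ fails
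to generate the ideal of $Z$. Its image in $G^n$ is closed and invariant, and
it misses the trivial representation. We remove it by inverting an element of
$Q\setminus\m$.

The derivative of $\sigma$ now embeds the normal bundle of $Z$ in
$V\otimes\cO(1)$, and its image is $(\xi^\perp)^n\otimes\cO(1)$. It is enough
to check this on the dense set $c\neq0$, where the torus centralizing $\xi$
acts on the normal space with no zero weight. We have
$\g/\xi^\perp\cong\cO(1)$ and $\det\xi^\perp\cong\cO(-1)$. Hence the
cohomology of $\sigma\wedge$ at $\cK_i\boxtimes\cO(j)$ is zero for $i<2n$, and
for $i=2n+l$ it is
\begin{equation}\label{term}
\cO_Z(e)\otimes\Lambda^l(\theta_1,\dots,\theta_n),\qquad e=j-n+l .
\end{equation}
This sheaf lies in degree $3l-2e$. On $Z$ we have $s_a=\beta(r_a)\xi$, so
$\iota$ induces the Koszul differential $\theta_a\mapsto\beta(r_a)$. Let
$\mathcal L$ be the resulting complex, summed over all $e$ and $l$.

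\emph{Step 2. Reduction to $\mathcal L$.} Let
$\cH=\bigoplus_eR\Gamma(G,R\Gamma(\PP^2,\cO(e)))$, where a class of
cohomological degree $a$ in the $e$-th summand is given degree $-2e-a$. It is
a complex of graded $k[c]$-modules, with $c$ of degree $-4$.

The summands with $e\geq0$ have homology $k[c]$. For $e=-3-j$ the homology
consists of the groups $H^a(G,(\Sym^j\g^*)^*)$, in degrees $2j+4-a$. By
(\ref{gfd}),
\begin{equation}\label{H}
\begin{gathered}
\text{apart from $k[c]$, the homology of $\cH$ lies in degrees at least $4$,}\\
\text{and its odd part lies in degrees at least $7$.}
\end{gathered}
\end{equation}

The ring $k[\Gamma^n]$ is free over $k[c]$, and the direct image of $\cO_Z(e)$
on $\PP^2$ is a sum of sheaves $\cO(e')$ with $e'\geq e$. The calculation
above shows that its equivariant cohomology vanishes above degree
$\max(0,-e)$. So a single term (\ref{term}) has $\HH_5=0$ once $|e|$ is large.

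Filter $\cD$ by the subcomplexes consisting of all terms with $j<m$ together
with the kernel of $\sigma\wedge$ in the terms with $j=m$. The $m$-th quotient
is quasi-isomorphic to the summand $j=m$ of $\mathcal L$, with the terms
$|i-j|>w$ deleted. A deletion occurs only if $|m|\geq w-3n$, and then every
term has $\HH_5=0$. It is therefore enough to prove that
$\HH_5(\mathcal L)=0$, which we do without localizing.

\emph{Step 3. Counting degrees.} The relators define a homomorphism
$\Gamma^n\to\Gamma^n$. The Koszul complex of the $\beta(r_a)$ over
$k[\Gamma^n]$ is the derived inverse image of the subgroup
$\{\pm1\}^n=\{\beta=0\}$. This subgroup is preserved by $GL_n(\Z)$, so we may
put the exponent matrix of the relators in diagonal form $(d_1,\dots,d_n)$.
We can take all $d_i>0$, since otherwise a curve of diagonal characters would
pass through $x$. The coordinate $\beta$ of a $d$-th power is
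$\beta U_{d-1}(\alpha)$, where $U_{d-1}$ is a Chebyshev polynomial with
leading coefficient $2^{d-1}$. Thus $\HH_*(\mathcal L)$ is the homology of
\begin{equation}\label{product}
P_1\otimes\cdots\otimes P_n\otimes\cH,\qquad
P_i=k[\Gamma]/(\beta U_{d_i-1}(\alpha)).
\end{equation}
Here all tensor products are derived over $k[c]$, and $\alpha,\beta$ have
degrees $0,2$.

The monomials in $c$ and $\beta$ not divisible by $c\beta^2=\alpha^2-1$ form a
$k[\alpha]$-basis of $k[\Gamma]$, with one element in each even degree. Write
$U=U_{d_i-1}$. The part of $P_i$ of degree $t$ is
$k[\alpha]/((\alpha^2-1)U)$ for $t=0,-4,-8,\dots$, and it is $k[\alpha]/(U)$
for the other even $t$. Multiplication by $c$ is bijective on the part of
degree $t$ for $t\leq2$. For $t=4$ it is the injection given by
$\alpha^2-1$. So the $c$-power torsion $T_i$ of $P_i$ lies in degrees at least
$6$. The quotient $\bar P_i=P_i/T_i$ is flat, and it is generated in even
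nonnegative degrees.

The complex (\ref{product}) is an iterated extension of
$\bar P_1\otimes\cdots\otimes\bar P_n\otimes\cH$ and the complexes
\[
\bar P_1\otimes\cdots\otimes\bar P_{i-1}\otimes T_i\otimes
P_{i+1}\otimes\cdots\otimes P_n\otimes\cH .
\]
By flatness and (\ref{H}), the odd homology of the first lies in degrees at
least $7$.

For the others, note that $T_i$ is a union of iterated extensions of copies of
$k$ in degrees at least $6$. The homology of $k\otimes X$ is made of the
cokernel of $c$ on $H_*(X)$ and of its kernel, the latter lowered in degree by
$3$. For $X=\bar P_a$, $P_a$ or $\cH$, this lies in nonnegative degrees. By
the K\"unneth formula, these complexes have homology only in degrees at least
$6$. Nothing lies in degree $5$.
\end{proof}

It remains to put the two propositions together. Pushing $\cD$ forward to
$G^n$ gives an exact triangle $\cD^+\to\cD\to\cD^-$, where $\cD^+$ comes from
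$H^0(\PP^2,\cO(j))$ and $\cD^-$ from $H^2(\PP^2,\cO(-3-j))$, $j\geq0$. Their
terms are
\[
\cK_i\otimes\Sym^j\g^*\ \text{ in degree }i-2j,\qquad
\cK_i\otimes(\Sym^j\g^*)^*\ \text{ in degree }i+2j+4 .
\]
Take $w$ so large that no term of degree between $3$ and $6$ has been omitted.

The terms of $\cD^+$ are good. Filtering by $j$ and using Proposition
\ref{bound} gives $\HH_4(\cD^+)_x=0$. With Proposition \ref{parity}, this
forces $\HH_5(\cD^-)_x=0$. By (\ref{gfd}), the terms of $\cD^-$ with $j\leq1$
have no higher cohomology, and those with $j\geq2$ contribute only in degrees
at least $7$. Hence $\HH_5(\cD^-)$ is the middle homology of (\ref{C}). So
$H_1(C)_x=0$, which completes the last case of the following theorem.

\begin{theorem}\label{flat}
Let $M$ be a closed oriented 3-manifold, and let $x$ be an isolated character
modulo $p$. If $p$ is odd, or if $H_1(M;\Z/2)=0$, then $\cO_x$ is flat over
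$W$.
\end{theorem}

\section{Applications}

Put $\Lambda=\Z$ if $H_1(M;\Z/2)=0$, and $\Lambda=\Z[\frac12]$ otherwise.

\subsection{Torsion and incompressible surfaces}

Theorem \ref{flat} locates the odd torsion in the character ring whenever the
complex character variety is finite.

\begin{theorem}
Suppose that $M$ has finitely many $SL_2(\C)$-characters, and let $p$ be odd.
Then $K_0(M)$ has $p$-torsion if and only if $M$ has infinitely many
characters modulo $p$.
\end{theorem}

\begin{proof}
If there are finitely many characters modulo $p$, they are all isolated. The
$p$-torsion then vanishes at each of them, so it is zero. Conversely, a flat
scheme of finite type over $\Z_{(p)}$ with finite generic fiber has finite
special fiber.
\end{proof}

\begin{theorem}\label{small}
If $M$ is small, then $K_0(M)$ is a finitely generated abelian group, and
$K_0(M)\otimes\Lambda$ is a free $\Lambda$-module.
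\end{theorem}

\begin{proof}
Finite generation is the argument of Bass and of Culler and Shalen
\cite{Ba,CS}, which works in any characteristic \cite{GT}. Suppose that a
homomorphism from $K_0(M)$ to a discretely valued field takes a nonintegral
value. Over a finite extension, it is the character of a representation of $F$
that is absolutely irreducible, or diagonal and not central. The trace form is
nondegenerate on the span of its image, so by (\ref{ideal}) it factors through
$\pi$. Then $\pi$ acts on a tree with no fixed point, which is impossible for
a small manifold.

By the valuative criterion, the affine scheme $\Spec K_0(M)$ is proper over
$\Z$, hence finite. In particular every character modulo every prime is
isolated, and Theorem \ref{flat} applies.
\end{proof}

\begin{cor}
For a small manifold, the number $\dim_{\mathbb K}(K_0(M)\otimes\mathbb K)$ of
characters counted with multiplicity is the same for all fields $\mathbb K$ of
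characteristic other than $2$. If $H_1(M;\Z/2)=0$, it is the same for all
fields.
\end{cor}

\subsection{Topological freeness}

Let $M$ be small, and let $d$ be the number in the last corollary. Write
$K_\Lambda=K(M)\otimes\Lambda$. Generators of $K_0(M)$ lift to generators of
the completed skein module, as in \cite{BFK}. To see that there are no
relations we use a result of Detcherry
\cite[Theorem 3.4, Propositions 4.1 and 4.3]{De}. For all but finitely many
primes $p$ there is a discrete valuation ring $D$, of characteristic zero and
residue characteristic $p$, containing a primitive $2p$-th root of unity
$\zeta$, such that the skein module of $M$ over $D$ at $A=\zeta$ is free of
rank $d$.

\begin{theorem}\label{free}
If $M$ is small, then $K_\Lambda/h^NK_\Lambda$ is free of rank $d$ over
$\Lambda[h]/(h^N)$ for every $N$, and
\[
\varprojlim K_\Lambda/h^NK_\Lambda\cong\Lambda[[h]]^d .
\]
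\end{theorem}

\begin{proof}
By Theorem \ref{small} there are $b_1,\dots,b_d\in K_\Lambda$ that reduce to a
basis modulo $h$. They span modulo $h^N$, by induction on $N$. Suppose that
$\sum f_i(h)b_i\in h^NK_\Lambda$, where the $f_i\in\Lambda[h]$ have degree
less than $N$.

Take $p$, $D$ and $\zeta$ as above, with $p$ odd. Since $\zeta+1$ lies in the
maximal ideal of $D$, the $b_i$ span the skein module over $D$, so they are a
basis of it. Hence $f_i(\zeta+1)\in(\zeta+1)^ND$. If $f_i\neq0$, its lowest
nonzero coefficient is then divisible by $\zeta+1$ in $D$, and so by $p$ in
$\Lambda$. This cannot happen for infinitely many $p$.
\end{proof}

A crossing change alters the class of a link by a multiple of $h$. As in
\cite[\S4.1]{BFK}, the coefficients of a link in the basis $h^jb_i$ are
therefore finite type invariants. Theorem \ref{free} shows that they can be
taken with values in $\Lambda$.

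\begin{cor}
Let $M$ be small. Every torsion element of $K_\Lambda$ lies in
$\bigcap_Nh^NK_\Lambda$. If $K(M)$ is finitely generated and $p$ is not
invertible in $\Lambda$, then $K(M)$ is free at the maximal ideal $(p,A+1)$,
and the skein modules of $M$ over $\mathbb F_p(A)$ and $\mathbb Q(A)$ both
have dimension $d$.
\end{cor}

\begin{proof}
The first statement holds because $\Lambda[[h]]^d$ is torsion free. For the
second, a finitely generated module over a Noetherian local ring is free when
its completion is. Both fields are algebras over the local ring at $(p,A+1)$.
\end{proof}

Theorem \ref{free} should be compared with the conjecture from which we
started \cite{BD,DKS,Ki}.

\begin{conjecture}
If $M$ is small, then $K(M)$ is a free $\Z[A^{\pm1}]$-module of finite rank.
\end{conjecture}

Our argument does not address finite generation of $K(M)$ before completion.
It also leaves two local questions. Does Theorem \ref{flat} hold for $p=2$
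when $H_1(M;\Z/2)\neq0$? Is there a version of the complex $\cD$ when $A$ is
an arbitrary root of unity in $k$?

\end{document}
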